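# Where Number Partitioning Stops Being a Random Cost Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest costs of a random number partitioning problem are distributed like the smallest entries in a list of independent random numbers. Existing proofs cover a fixed number of levels. It is proved here that the $K$ lowest of the $2^{N-1}$ costs fluctuate like independent numbers up to $K\approx(4/e)^N$ and no further, and the crossover is computed exactly. Beyond this point the spectrum is more rigid than a random list. The size of its fluctuations is determined to exponential accuracy throughout the spectrum. It has a second transition at $K\approx(2e/\pi)^N$, where it saturates at $(4/\pi)^N$.

---

Statistical mechanics often describes a hard optimization problem by ignoring the correlations between the costs of its feasible solutions. The prototype is Derrida's random energy model [1]. Its counterpart in optimization is the random cost problem, in which all costs are independent. The costs of a real problem are functions of far fewer random inputs, so this description must break down somewhere.

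The standard test case is the number partitioning problem (NPP). Given weights $a_1,\dots,a_N$, a partition is a vector $s\in\{\pm1\}^N$, taken up to a global sign. Its cost, or energy, is
$$E=\Big|\sum_{j=1}^N a_js_j\Big|. \tag{1}$$
We consider the unconstrained problem with i.i.d. weights whose density $f$ has bounded variation on $\mathbb R$ and finite moments of all orders. Uniform, exponential and Gaussian weights are included. The $M=2^{N-1}$ energies $E_1<\dots<E_M$ are almost surely distinct. We write $\langle\cdot\rangle$ for the average over the weights, $b=\langle a^2\rangle$, and $\rho=2^N/\sqrt{2\pi bN}$ for the level density at the bottom of the spectrum.

Mertens [2] showed that the joint density of two energies factorizes and assumed the same for more energies. He concluded that $\rho E_k$ has the Gamma density $\varepsilon^{k-1}e^{-\varepsilon}/(k-1)!$. Borgs, Chayes and Pittel [3] proved this for fixed $k$ and uniform weights. Bauke, Franz and Mertens [4] conjectured Poisson statistics at higher energies too. Borgs, Chayes, Mertens and Nair [5] proved that conjecture for $E=o(N^{3/4})$ and showed that it fails at order $N^{3/4}$. Bovier and Kurkova [6] treated a broad class of spin systems. Poisson limits are also known for randomly thinned spectra [7], recently with exponentially many retained configurations [8]. In all these theorems the window of observation contains a bounded number of levels.

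Here we determine how many consecutive levels fluctuate like random costs. By Dirichlet's integral, the number of energies in $[0,w]$ is, for $w\notin\{E_k\}$,
$$Z(w)=\frac{2^N}{\pi}\int_0^\infty\frac{\sin wt}{t}\,F(t)\,dt,\qquad F(t)=\prod_{j=1}^N\cos a_jt. \tag{2}$$
Let $\bar Z(w)$ be the same integral cut off at $t=N$. This is the smooth counting function of the sample. Put $\Delta=Z-\bar Z$ and define the unfolded energies $\varepsilon_k=\bar Z(E_k)$, with $\varepsilon_0=0$. Then $k-\varepsilon_k=\Delta(E_k)$. For $k\le(3/2)^N$, unfolding will turn out to be a change of unit: $\varepsilon_k=\bar Z'(0)E_k+o(1)$, with $\bar Z'(0)/\rho\to1$.

Our first result is a limit law. Let $K\le M$ tend to infinity with
$$x_N=\frac{\ln K-N\ln(4/e)}{\sqrt N}\to x\in[-\infty,\infty].$$
Then, in law in the Skorokhod space,
$$\left(\frac{\varepsilon_{\lfloor yK\rfloor}-yK}{\sqrt K}\right)_{0\le y\le1}\Longrightarrow\sqrt v\,B,\qquad v=\Phi\Big(-\frac x\sigma\Big),\qquad \sigma^2=\frac{\pi^2}{3}-3. \tag{3}$$
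Here $B$ is standard Brownian motion and $\Phi$ is the standard normal distribution function. For independent costs, unfolded by their own distribution function, the limit is $B$ whenever $K=o(M)$. The NPP therefore has the fluctuations of the random cost problem if and only if $x=-\infty$.

Our second result gives the size of the fluctuations throughout the spectrum. Define
$$m(p)=\frac1\pi\int_0^\pi|\cos\theta|^p d\theta=\frac{\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac p2+1)},\qquad \Lambda=\ln m,\qquad I(p)=p\Lambda'(p)-\Lambda(p).$$
If $N^{-1}\ln K\to\kappa\in(0,\ln2]$, then in probability
$$\frac1N\ln\max_{k\le K}|\varepsilon_k-k|\to\chi(\kappa)=\kappa+\min_{1\le p\le2}\frac{\ln2-\kappa+\Lambda(p)}{p}. \tag{4}$$
The Gamma function gives $\Lambda'(1)=\ln2-1$, $2\Lambda'(2)=\ln(e/4)$ and $4\Lambda''(2)=\sigma^2$. Hence $I$ increases from $I(1)=\ln(\pi/e)$ to $I(2)=\ln(e/2)$. The expression minimized in Eq. (4) has derivative $[I(p)-\ln2+\kappa]/p^2$, so
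$$\chi(\kappa)=\begin{cases}\kappa/2,&\kappa\le\ln(4/e),\\ \kappa+\Lambda'(q),\ \text{ where } I(q)=\ln2-\kappa,&\ln(4/e)<\kappa<\ln(2e/\pi),\\ \ln(4/\pi),&\kappa\ge\ln(2e/\pi).\end{cases} \tag{5}$$
The function $\chi$ is continuous and nondecreasing. Beyond $\ln(4/e)$ it lies strictly below the value $\kappa/2$ of independent costs.

The mechanism is a freezing transition in frequency space. The mean of $F(t)^2$ is carried by rare frequencies at which $F^2\approx(e/4)^N$. A window with $K$ levels probes frequencies up to $\rho/K$, and there $F^2$ does not much exceed $1/K$. The two scales meet at $K=(4/e)^N$. Such transitions are known for sums of independent exponentials [1,9,10], and the broad distribution of $F$ is known from the form factor of free fermions [11,12]. In our case exponentially many terms are built from only $N$ random numbers. To handle this we use Meckes's approach to the normality of Laplace eigenfunctions [13] for Eq. (3), and a planting argument in the spirit of [14] for Eq. (4).

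We begin with estimates on one, two and four frequencies. Throughout, $N$ is large, and $c,C>0$ may depend on $f$ and on fixed parameters. "With high probability" (w.h.p.) means with probability tending to one. Put $r(u)=\langle\cos au\rangle$ and $\omega(u)=\min(u^2,1)$. Our assumptions give $r(u)=1-bu^2/2+O(u^4)$ and
$$|\langle e^{iau}\rangle|\le C/|u|,\qquad c\,\omega(u)\le1-|r(u)|\le1-r(u)\le C\omega(u). \tag{6}$$

It follows that $\langle|F(t)|\rangle\le\langle\cos^2at\rangle^{N/2}\le e^{-cN\omega(t)}$. Also $F(u/\sqrt N)\to e^{-bu^2/2}$ by the law of large numbers. Dominated convergence gives $\bar Z'(0)/\rho\to1$ in probability. Since $|\bar Z'(w)-\bar Z'(0)|\le2^NN^3w^2$, we obtain
$$\sup_{0\le w\le N^{-2}}|\bar Z'(w)/\rho-1|\to0\ \text{ in probability},\qquad \bar Z(w)=\bar Z'(0)w+O(2^NN^3w^3). \tag{7}$$

Let $h$ be $2\pi$-periodic with mean $\bar h$, and let its supremum and Lipschitz constant be $O(1)$. By Parseval and Cauchy–Schwarz, its Fourier coefficients satisfy $\sum_n|\hat h_n|\le C$ and $\sum_{|n|>N^6}|\hat h_n|\le CN^{-3}$. Applying Eq. (6) term by term gives, for $t\ge N$ and $|u|\le2$,
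$$\langle h(at)e^{iau}\rangle=\bar h\,\langle e^{iau}\rangle+O(1/t). \tag{8}$$
Call a pair $(t,t')$ *generic* if $|nt+n't'|\ge N^3$ for all integers $(n,n')\ne(0,0)$ with $|n|,|n'|\le N^6$. The non-generic pairs in $[0,S]^2$ have area at most $CN^{15}S$. For a generic pair and two such functions, the same expansion gives
$$\langle h_1(at)h_2(at')e^{iau}\rangle=\bar h_1\bar h_2\langle e^{iau}\rangle+O(N^{-3}). \tag{9}$$
In particular, Eq. (8) implies
$$\langle|F(t)|^p\rangle=m(p)^Ne^{O(N/t)}\qquad(t\ge N,\ 1\le p\le2). \tag{10}$$

For two frequencies we have exactly
$$\langle F(t)F(t')\rangle=2^{-N}[r(t-t')+r(t+t')]^N. \tag{11}$$
Let $t,t'\ge N$ and $u=t-t'$. The modulus of Eq. (11) is at most $C2^{-N}e^{-cN\omega(u)}$ for $|u|\le N$, and at most $(C/|u|)^N$ otherwise. Schur's test therefore yields
$$\Big\langle\Big|\int_N^\infty gF\,dt\Big|^2\Big\rangle\le C\,2^{-N}N^{-1/2}\int|g|^2dt. \tag{12}$$
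Improper integrals are covered by Fatou's lemma. The upper bounds (10) and (12) persist if a fixed number of factors of $F$ is omitted. Equation (12) gives $\langle\Delta(w)^2\rangle\le C\rho w$, so by Eq. (7)
$$Z(w)/\rho w\to1\ \text{ in probability, if } \rho w\to\infty \text{ and } w\le N^{-2}. \tag{13}$$
Equations (7) and (13) show that unfolding is a change of unit for $k\le(3/2)^N$.

We also need a bound with absolute values. Let $X=|\cos at|$, $X'=|\cos at'|$ and $1<p\le2$. Taylor's formula on $[0,1]$ gives
$$X^{p-1}X'\le\tfrac{p-1}pX^p+\tfrac1pX'^p-\tfrac{p-1}2(X-X')^2.$$
Moreover $4(X-X')^2\ge(X^2-X'^2)^2=\sin^2(a(t+t'))\sin^2(a(t-t'))$. For $t,t'\ge N$ the last expression has mean $\frac14[1-r(2t-2t')]+O(1/N)$. Hence
$$\langle|\cos at|^{p-1}|\cos at'|\rangle\le m(p)-c\,\omega(t-t')+C/N. \tag{14}$$
Let $F_0=F$, and for $j\ge1$ let $F_j$ be $F$ with $\cos a_jt$ replaced by $\sin a_jt$. The case $p=2$ gives
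$$\langle|F_j(t)F_j(t')|\rangle\le C\,2^{-N}e^{-cN\omega(t-t')}. \tag{15}$$

For four frequencies, fix $\alpha\in(0,1)$ and let $N^4\le S\le\rho$. Let $\Omega$ be the part of $[\alpha S,S/\alpha]^4$ where $|t_1-t_2|>N^2$ and $|t_3-t_4|>N^2$. We claim that
$$\int_\Omega|\langle F_j(t_1)F_j(t_2)F_k(t_3)F_k(t_4)\rangle|\,d^4t\le\frac{CS^2}{4^NN}\times\begin{cases}1&\text{for all } j,k,\\ N^{-1}+S/\rho&\text{for distinct } j,k\ge1.\end{cases} \tag{16}$$
The integrand is at most $|\mu|^{N-2}$, where $\mu=\langle\prod_i\cos at_i\rangle=\frac18\sum r(\ell)$ and $\ell$ runs over the eight forms $t_1\pm t_2\pm t_3\pm t_4$. Call a form *small* if $|\ell|\le N^2$. Every other form contributes $O(N^{-2})$ to $\mu$.

If two forms are small, so are their half-sum and half-difference. These are signed sums over complementary nonempty sets of indices. Neither $t_i$ nor $t_i+t_{i'}$ is small, and on $\Omega$ neither is $t_1-t_2$. So the two forms must be $\ell_1=t_1+t_2-t_3-t_4$ and one of $\ell'=t_1-t_2\pm(t_3-t_4)$. In particular, three forms are never small together.

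Where no form is small, the integral is at most $CS^4(CN^{-2})^{N-2}$, which is negligible because $S\le2^N$. Where exactly one form $\ell$ is small, $|\mu|^{N-2}\le C8^{-N}e^{-cN\omega(\ell)}$. This contributes $CS^38^{-N}N^{-1/2}\le CS^24^{-N}N^{-1}S/\rho$. Where two are small, $|\mu|^{N-2}\le C4^{-N}e^{-cN[\omega(\ell_1)+\omega(\ell')]}$, which contributes $CS^24^{-N}N^{-1}$.

For distinct $j,k\ge1$, in this last region the factor belonging to $a_j$ is
$$\langle\sin at_1\sin at_2\cos at_3\cos at_4\rangle=\tfrac18[r(\ell')-r(\ell_1)]+O(N^{-2}).$$
Its modulus is at most $C[\omega(\ell_1)+\omega(\ell')+N^{-2}]$, which gains a factor $1/N$ in the integral. This proves Eq. (16).

We now prove the upper bound in Eq. (4). Let $1<p\le2$ and $1/p+1/p'=1$. For any variable $a$ with bounded density, the Hausdorff–Young inequality gives
$$\Big\langle\Big|\int g(t)\cos at\,dt\Big|^{p'}\Big\rangle^{1/p'}\le C\|g\|_p. \tag{17}$$
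Apply it to $a_1$, with the other weights fixed. An increment of $\Delta$ over any interval of length $\delta$ then has conditional $L^{p'}$ norm at most
$$Q(\delta)=C2^N\Big(\int_N^\infty\min(\delta,2/t)^p\prod_{j\ge2}|\cos a_jt|^p\,dt\Big)^{1/p}.$$
By Eq. (10), $\langle Q(\delta)\rangle\le C2^N\delta^{1/p'}m(p)^{N/p}$.

Divide $[0,W]$, with $W\le N^2$, into $2^l$ equal intervals. The largest increment has mean at most $2^{l/p'}\langle Q(2^{-l}W)\rangle$, and our bound on this is independent of $l$. Summing over $l\le2N$ controls $\Delta$ on a grid of mesh $4^{-N}W$. Between grid points we use that $Z$ is monotone and $|\bar Z'|\le N2^N$. The result is
$$\Big\langle\sup_{w\le W}|\Delta(w)|\Big\rangle\le1+CN\,2^N\,W^{1-1/p}\,m(p)^{N/p}. \tag{18}$$
If $\kappa<\ln2$, take $W=e^{N(\kappa-\ln2+\delta)}$ with $\delta>0$ small. Then $E_K\le W$ w.h.p. by Eq. (13). If $\kappa=\ln2$, take $W=N^2$, which exceeds $\sum|a_j|$ w.h.p. Markov's inequality and optimization over $p$ give the upper bound in Eq. (4).

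Next we prove Eq. (3). Along any subsequence with $K>(3/2)^N$ we have $x=\infty$, because $3/2>4/e$. There Eq. (3) follows from the bound just proved, since $\chi(\kappa)<\kappa/2$. We may therefore assume $K\le(3/2)^N$, so that $T=\rho/K$ is exponentially large. Define
$$J[\psi]=A\int_N^\infty\psi(t/T)F(t)\,dt,\qquad A^2=\frac{2^N}T\sqrt{\frac{bN}{2\pi}}.$$
Equation (12) says that $\langle J[\psi]^2\rangle\le C\|\psi\|_2^2$. The normalization is chosen so that
$$Y(y):=\frac{\Delta(y/T)}{\sqrt K}=J[\psi_y],\qquad\psi_y(\tau)=\sqrt{\frac2\pi}\,\frac{\sin y\tau}\tau,\qquad\int_0^\infty\psi_y\psi_{y'}\,d\tau=\min(y,y'). \tag{19}$$
The main step is to show that, for real $\psi$,
$$J[\psi]\Longrightarrow\mathcal N\big(0,\,v\|\psi\|_2^2\big). \tag{20}$$
By the $L^2$ bound we may take $\psi$ smooth and supported in some $[\alpha,1/\alpha]$. Write $J=J[\psi]$ and $H=[\alpha T,T/\alpha]$.

Fix an integer $d$ and let $G(t)=\prod_{j>d}\cos a_jt$. We have $\sup_HG^2\le|H|^{-1}\int_HG^2+2\int_H|GG'|$. By Eq. (10), $\langle G^2\rangle\le C2^{-N}$ and $\langle G'^2\rangle\le CN^22^{-N}$ on $H$. Thus $\langle\sup_HG^2\rangle\le C\sqrt N/K$, and the event
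$$\mathcal G=\{\sup\nolimits_HG^2\le N^2/K\}$$
holds w.h.p. It does not involve $a_1,\dots,a_d$.

For $1\le j\le d$ put
$$U_j=A\int\frac Tt\,\psi(t/T)F_j(t)\,dt,\qquad V_j=A\int\frac tT\,\psi(t/T)F_j(t)\,dt.$$
Then $\partial U_j/\partial a_j=TJ$ and $\partial J/\partial a_j=-TV_j$, so
$$(J-i\lambda U_jV_j)\,e^{i\lambda J}=\frac1T\,\frac\partial{\partial a_j}\big(U_je^{i\lambda J}\big).$$
Multiply by $1_{\mathcal G}$, average, and integrate by parts in $a_j$ against the finite measure $df$. For every fixed value of $a_j$, the mean of $|U_j|$ over the other weights is at most $C$, by Eq. (12). Hence
$$\langle1_{\mathcal G}\,Je^{i\lambda J}\rangle=i\lambda\Big\langle1_{\mathcal G}\,e^{i\lambda J}\,\frac1d\sum_{j=1}^dU_jV_j\Big\rangle+O(1/T). \tag{21}$$
Write $U_jV_j=D_j+O_j$, where $D_j$ is the part of the double integral with $|t-t'|\le N^2$. Since $T/\rho=1/K\to0$, Eq. (16) gives
$$\Big\langle\Big(\frac1d\sum_jO_j\Big)^2\Big\rangle\le\frac Cd+o(1), \tag{22}$$
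with $C$ independent of $d$. We will show that
$$\big\langle1_{\mathcal G}\,\big|D_j-v\|\psi\|_2^2\big|\big\rangle\to0. \tag{23}$$
Given this, $\varphi(\lambda)=\langle e^{i\lambda J}\rangle$ satisfies
$$|\varphi'(\lambda)+\lambda v\|\psi\|_2^2\,\varphi(\lambda)|\le C|\lambda|d^{-1/2}+o(1),$$
uniformly for bounded $\lambda$. Integrating, and letting first $N$ and then $d$ tend to infinity, proves Eq. (20).

To prove Eq. (23), put
$$R(t,u)=2^NF_j(t)F_j(t+u/\sqrt N),\qquad\Xi(t)=\frac1{\sqrt N}\ln\big[(4/e)^NG(t)^2\big].$$
Fix a large $L$. By Eq. (15) and the smoothness of $\psi$, up to an error $Ce^{-cL^2}+o(1)$ in $L^1$,
$$D_j\approx\int_H\frac{dt}T\,\psi(t/T)^2\int_{-L}^Ldu\,\sqrt{\frac b{2\pi}}\;R(t,u). \tag{24}$$
We compute the distribution of $\Xi$ under the weight $R$. With $z=2\lambda/\sqrt N$, each weight $a$ of index greater than $d$ contributes to $R\,e^{i\lambda\Xi}$, apart from a deterministic normalization, the factor
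$$h_1(at)\cos(au/\sqrt N)-h_2(at)\sin(au/\sqrt N),\qquad h_1=|\cos|^{2+iz},\quad h_2=\sin\cdot\cos\cdot|\cos|^{iz}.$$
Both functions are Lipschitz uniformly for $|z|\le1$, with means $\bar h_1=m(2+iz)$ and $\bar h_2=0$. By Eq. (8) the factor has mean $m(2+iz)\,r(u/\sqrt N)+O(1/T)$. Each of the first $d$ factors has mean $\frac12+o(1)$. Expanding $\Lambda$ about $2$, we find
$$\langle R(t,u)e^{i\lambda\Xi(t)}\rangle\to e^{-bu^2/2}\,e^{-\sigma^2\lambda^2/2}, \tag{25}$$
uniformly for $t\in H$ and $|u|\le L$.

For a generic pair $(t,t')$, Eq. (9) shows that the product of two such factors has mean
$$m(2+iz)\,m(2+iz')\Big[1-\frac{b(u^2+u'^2)}{2N}+O(N^{-2})\Big].$$
So $\langle R(t,u)R(t',u')e^{i\lambda\Xi(t)+i\lambda'\Xi(t')}\rangle$ converges uniformly to the product of the two limits (25). Also $\langle|R|\rangle\le C$, and $\langle|R(t,u)R(t',u')|\rangle\le C$ for generic pairs. The latter follows from
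$$2|R(t,u)|\le2^N\big[F_j(t)^2+F_j(t+u/\sqrt N)^2\big]$$
and from $\langle\cos^2at_1\cos^2at_2\rangle=\frac14+O(1/N)$, which holds when $t_1,t_2,|t_1-t_2|\ge N$. By Fourier inversion, we may therefore replace the exponentials by $\eta(\Xi)$ for any smooth $\eta$ of compact support. The factor $e^{-\sigma^2\lambda^2/2}$ is then replaced by the mean $v_\eta$ of $\eta$ under $\mathcal N(0,\sigma^2)$.

Choose $0\le\eta\le1$ with support in $(-\infty,-x)$, and $\eta=0$ if $x=\infty$. Insert $\eta(\Xi(t))$ into Eq. (24). Where $\eta(\Xi(t))\neq0$ we have $F_j(t)^2\le G(t)^2\le e^{-\delta\sqrt N}/K$ for some $\delta>0$. For an arbitrary pair, Eq. (15) therefore gives
$$\big\langle|R(t,u)R(t',u')|\,\eta(\Xi(t))\,\eta(\Xi(t'))\big\rangle\le C2^Ne^{-\delta\sqrt N}/K\le C\sqrt N\,T\,e^{-\delta\sqrt N}.$$
Non-generic pairs make up a fraction at most $CN^{15}/T$ of $H^2$, so they contribute $o(1)$ to the second moment. The truncated integral thus has vanishing variance, and it converges in $L^2$ to
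$$v_\eta\|\psi\|_2^2\int_{-L}^L\sqrt{\frac b{2\pi}}\,e^{-bu^2/2}du.$$

It remains to bound the discarded part. On $\mathcal G$ we have $\Xi(t)\le-x_N+o(1)$ throughout $H$. By Eq. (25) at $u=0$, $\Xi(t)$ is asymptotically $\mathcal N(0,\sigma^2)$ under the positive weight $R(t,0)$. This normal law gives mass $v$ to $(-\infty,-x)$. Cauchy–Schwarz yields
$$\big\langle1_{\mathcal G}|R(t,u)|(1-\eta(\Xi))\big\rangle\le C\big\langle1_{\mathcal G}R(t,0)(1-\eta(\Xi))\big\rangle^{1/2}\le C\sqrt{v-v_\eta}+o(1).$$
Letting $v_\eta\uparrow v$ and then $L\to\infty$ proves Eq. (23), and hence Eq. (20).

Since $J$ is linear, Eqs. (19) and (20) show that the finite-dimensional laws of $Y$ converge to those of $\sqrt vB$. We now prove tightness on $[0,2]$. Let $Y^{\le L}$ be the part of $Y$ that comes from frequencies $t\le LT$. As $|\partial_y\psi_y|\le1$, we have $\langle\int_0^2(\partial_yY^{\le L})^2dy\rangle\le CL$. So $Y^{\le L}$ is tight in $C[0,2]$ for fixed $L$.

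Let $Y_l$ be the part from $2^lT<t\le2^{l+1}T$, where $1\le2^l\le K$. In this range $|\psi_y|\le2^{-l}$. Split $Y_l(y)^2=D(y)+O(y)$ according to whether $|t-t'|\le N^2$, as before. Equations (15) and (16), with $S=2^lT\le\rho$, give
$$\langle\sup_y|D(y)|\rangle\le C2^{-l},\qquad\langle O(y)^2\rangle\le C4^{-l},\qquad\langle O'(y)^2\rangle\le C.$$
Since $\sup O^2\le2\int_0^2|OO'|\,dy$, it follows that $\langle\sup|Y_l|\rangle\le C2^{-l/4}$. This is summable in $l$. Hence $Y^{\le K'}$ is tight in $C[0,2]$, where $K'$ is the least power of two above $K$.

The remainder $Y-Y^{\le K'}$ has second moment at most $C/K$ at each point, by Eq. (12). Its maximum on a grid of mesh $K^{-2/3}$ therefore tends to zero in probability. By Eq. (7) and the monotonicity of $Z$, w.h.p. every value of $Y$ lies within $2K^{-1/6}$ of the interval spanned by its two neighbouring grid values. Together with the equicontinuity of $Y^{\le K'}$, this shows that the remainder vanishes uniformly. So $Y\Rightarrow\sqrt vB$ on $[0,2]$.

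In particular $Z(y/T)/K\to y$ uniformly, and therefore $\max_{k\le K}|TE_k-k/K|\to0$ in probability. Since $\varepsilon_k-k=-\sqrt K\,Y(TE_k)$ and $B$ is symmetric, Eq. (3) follows.

Only the lower bound in Eq. (4) remains. For $\kappa\le\ln(4/e)$ it follows from Eq. (3), applied to the lowest $e^{N(\kappa-\delta)}$ levels. For larger $\kappa$, choose $q\in(1,2)$ with $\ln2-I(q)<\kappa$, and put $W=e^{-NI(q)}$. By Eq. (13), w.h.p. $Z(W)<Z(2W)<K$, and by Eq. (7) $\bar Z$ is increasing on $[0,2W]$. Consequently
$$\sup_{w\le W}|\Delta(w)|\le1+\max_{k\le K}|\varepsilon_k-k|.$$
In view of Eq. (5), it suffices to prove that for every $\delta>0$, w.h.p.,
$$\sup_{w\le W}|\Delta(w)|\ge2^N\,W\,e^{N[\Lambda'(q)-\delta]}. \tag{26}$$

We plant a high peak of $F$ at a frequency somewhat above $1/W$. Choose $p\in(q,2)$ and $\gamma>I(p)$, and put $S=e^{\gamma N}$. For $t\in[S,2S]$, let $P_t$ be the law of the weights tilted by $|F(t)|^p$. Under $P_t$ the weights are still i.i.d., with density at most $Cf$. Equation (10) at exponents near $p$ and Chernoff's bound show that, uniformly in $t$,
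$$N^{-1}\ln|F(t)|\to\Lambda'(p)\quad\text{in } P_t\text{-probability}. \tag{27}$$

The variable
$$\mathcal W=\int_S^{2S}|F|^pdt\Big/\int_S^{2S}\langle|F|^p\rangle\,dt$$
is the density of a mixture of the $P_t$ with respect to the true law. Restrict the numerator to $|F|\le e^{N[\Lambda'(p)+\delta']}$, where $0<p\delta'<\gamma-I(p)$. By Eq. (27) this changes $\mathcal W$ by $o(1)$ in $L^1$. In the second moment of the restricted variable, generic pairs contribute at most $1+o(1)$, by Eq. (9). The other pairs contribute at most $CN^{15}S^{-1}e^{N[I(p)+p\delta']}=o(1)$. Hence $\mathcal W\to1$ in $L^1$, and the mixture is within $o(1)$ of the true law in total variation. We may therefore work under $P_{t_0}$, provided our bounds are uniform in $t_0\in[S,2S]$.

Let $\zeta\ge0$ be smooth, even, supported in $[-1,1]$ and of integral one, with Fourier transform $\hat\zeta$. Extend $\Delta$ as an odd function and integrate it against $W^{-1}\zeta(w/W)\sin wt_0$. The partial integrals in Eq. (2) are bounded, so the integrations may be interchanged. We obtain
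$$\sup_{w\le W}|\Delta(w)|\ge\frac{2^N}{4\pi S}\Big|\int_N^\infty gF\,dt\Big|,\qquad g(t)=\frac{t_0}t\Big[\hat\zeta\big(W(t-t_0)\big)-\hat\zeta\big(W(t+t_0)\big)\Big]. \tag{28}$$
Write $t=t_0+u$, and note that $g=1+o(1)$ for $|u|\le N^3$. Fix exponents $1/(p+1)<\beta'<\beta<1/2$. We split the integral into four ranges.

(i) For $|u|>\sqrt{S/W}$, the integral of $|g|$ is smaller than any exponential in $N$. This holds because $SW$ is exponentially large and $\hat\zeta$ decays faster than any power.

(ii) For $N^3\le|u|\le\sqrt{S/W}$, the pair $(t,t_0)$ is generic. Indeed, $|nt+n't_0|\ge S-N^6|u|$ if $n+n'\neq0$, and it equals $|nu|$ otherwise. By Eq. (9), the $P_{t_0}$-mean of $\prod_{j\ge2}|\cos a_jt|^q$ is at most $Cm(q)^N$. Apply Eq. (17) to $a_1$ with exponent $q$, using $\int|g|^q\le C/W$ on this range. The modulus of the contribution has mean at most
$$C\,[m(q)^N/W]^{1/q}=Ce^{N\Lambda'(q)}.$$
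By Eq. (27) this is exponentially smaller than $|F(t_0)|$, since $\Lambda'(q)<\Lambda'(p)$.

(iii) For $N^{-\beta}\le|u|\le N^3$, Eq. (14) bounds the $P_{t_0}$-mean of $|F(t)/F(t_0)|$ by $C\exp(-cN^{1-2\beta})$. W.h.p. this range contributes less than $N^{-3}|F(t_0)|$.

(iv) For $|u|\le N^{-\beta}$ there is no cancellation. Put $\xi=N^{-\beta'}$. The function $\xi^p(2-|\cos\theta|/\xi)_+$ is 1-Lipschitz and has mean $O(\xi^{p+1})$. It dominates $|\cos\theta|^p$ where $|\cos\theta|\le\xi$. By Eq. (8), $P_{t_0}(|\cos a_jt_0|\le\xi)=O(\xi^{p+1}+1/S)=o(1/N)$. So w.h.p. all factors of $F(t_0)$ exceed $\xi$ in modulus. Since all moments are finite, w.h.p. also $\max|a_j|\le\frac12N^{\beta-\beta'}$. Then no factor changes sign in this range, and $F(t)/F(t_0)=1+o(1)$ for $|u|\le N^{-2}$. The contribution has modulus at least $N^{-2}|F(t_0)|$.

The last range dominates. Equations (27) and (28) now give
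$$\sup_{w\le W}|\Delta(w)|\ge2^Ne^{N[\Lambda'(p)-\gamma-o(1)]}$$
w.h.p. Taking $p$ close to $q$ and $\gamma$ close to $I(p)$ proves Eq. (26). This completes the proof of Eq. (4).

We can now compare with the random cost predictions. For $x=-\infty$ and $y=1$, Eq. (3) is the normal limit of the Gamma law of [2]. With the sample's own energy unit, that limit holds for the $k$-th level up to $k\approx1.47^N$. The breakdown does not depend on our choice of unfolding. For $k\to\infty$ with $2k\le(3/2)^N$, the unit cancels in a ratio of energies, and Eq. (3) with $K=2k$ gives
$$\sqrt k\,\Big(\frac{E_{2k}}{E_k}-2\Big)\Longrightarrow\mathcal N(0,2v).$$
Independent costs give variance $2$. At $k=\lfloor(4/e)^N\rfloor$ the NPP has exactly half of that. At the other extreme, Eq. (4) with $K=M$ says that the largest deviation of any level from its smooth position is $(4/\pi)^{N+o(N)}\approx1.27^N$ spacings. For independent costs it is of order $2^{N/2}\approx1.41^N$.

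The averaged pair correlations, on which the random cost hypothesis was based, do not reveal the transition. Equation (11) and dominated convergence give $\langle J[\psi]^2\rangle\to\|\psi\|_2^2$ for all $K\le(3/2)^N$, even when $v=0$. Beyond the threshold this mean square is carried by rare samples, while a typical sample is rigid.

Two questions remain open. We have not treated the balanced problem, where the constraint adds a second Fourier variable. And beyond the crossover we have found the exponent of the fluctuations but not their limit law. The analogy with [9,10] suggests a symmetric stable law of index $q$ in the middle regime of Eq. (5), and a Cauchy law in the saturated regime. These two laws are conjectures.
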